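# Latched erasure conversion and parity-conserving gates in integer fluxonium qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a way to operate the g-f integer fluxonium erasure qubit using only modulated inductances, which conserve parity. Decay to $|e\rangle$ is converted to erasure by a driven-dissipative latch that resets the qubit and irreversibly raises a flag within about 40 ns. No matching of dispersive shifts is needed. We show that any coherent ancilla check misses a fraction of decays proportional to the readout period, and that the latch escapes this limit. For the circuit and decay rates of the recent proposal by Wang *et al.*, the latch misses about 0.3% of the decays to $|e\rangle$ at readout periods of 1–4 µs, where ideal periodic checks miss 2.5–10%. The same controls give a universal gate set whose unheralded relaxation error is second order in the decay rates. In a three-level model, we prove worst-case unheralded errors below $1.2\times10^{-6}$ for a 50 ns single-qubit gate and $7.1\times10^{-6}$ for a 30 ns CZ gate. All results are analytical.

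## I. Introduction

Quantum codes tolerate errors at known locations much better than errors at unknown ones [2–4]. An erasure qubit exploits this by making its dominant error detectable. Its value is then set by the errors that remain unheralded, during gates and checks as well as during idling.

Wang *et al.* [1] proposed erasure qubits based on the integer fluxonium [5]. In their best-performing encoding, the computational states $|g\rangle$ and $|f\rangle$ are even, and relaxation leads to the odd state $|e\rangle$. A resonator with matched dispersive shifts, $\chi_g\approx\chi_f$, detects this state. The check has been demonstrated by C. Liu *et al.* [6] and An *et al.* [7]. In transmon devices, the backaction of such checks has been reduced by symmetric coupling [8], by a Rabi drive [9], and by swapping the erased state into an ancilla [10].

Two problems remain. First, the gates of Ref. [1] use the odd plasmon state $|h\rangle$, from which a single decay returns unnoticed to the computational subspace. The Raman X gate there has a computational error of $5\times10^{-5}$. The CZ gate has an infidelity of $2.4\times10^{-4}$ before any decay is included.

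Second, $|e\rangle$ is itself unstable, so an erased qubit can return to the computational subspace before it is checked. This cascade is the largest single term in the bit-flip budget of Ref. [10]. In Ref. [7], the check itself shortened the lifetime of $|e\rangle$ about tenfold.

In this paper, we address both problems with one type of control. In Section II, we bound the unheralded error of any parity-conserving gate. In Section III, we derive limits on existing checks and introduce a latch that records a decay as it happens. In Section IV, we construct a CZ gate from one square pulse. The derivations are in the appendices.

Several ingredients come from earlier work. Kubica *et al.* [4] proposed transmon gates in which one decay remains detectable, and a parametric g-f drive. The closest check to ours is the coherent ancilla swap of B.-J. Liu *et al.* [10], which also resets the qubit and needs no matching. Our latch combines the irreversible absorption used in microwave photon counters [11] with autonomous parity recovery [12]. Related flags have been studied for bosonic codes [13,14]. The CZ gate uses a tunable inductive coupling [15] and synchronizes leakage with phase accumulation, in the spirit of Ref. [16]. Our contributions are the latched erasure conversion, the limits that separate it from earlier checks, and the fluxonium gate set with its error bounds.

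## II. The g-f qubit under even control

### A. g-e-f manifold and noise model

We set $\hbar=1$. At zero flux, the Hamiltonian $4E_C\hat n^2+\tfrac12E_L\hat\varphi^2-E_J\cos\hat\varphi$ commutes with the parity $\hat\varphi\to-\hat\varphi$. Dielectric loss and flux noise couple to the odd operators $\hat n$ and $\hat\varphi$. As in Ref. [1], we describe them by Lindblad jumps between levels of opposite parity. We write $\Gamma_j$ for the total rate out of $|j\rangle$ and $\Gamma_{eg}$ for the rate of $|e\rangle\to|g\rangle$.

Table I lists our two example circuits. Circuit A is the g-f qubit of Ref. [1], with the rates tabulated there. Circuit B has $E_J$, $E_C$ and $E_L$ multiplied by 1.2, which leaves the wavefunctions unchanged. The prefactors of its rates grow by 1.2 and the thermal factors decrease, so its rates are at most 1.2 times those of A. We use these upper values.

**Table I.** Example circuits. Frequencies are in GHz and lifetimes in µs. For A, $(E_J,E_C,E_L)/2\pi=(4,2,0.133)$ GHz and $\Gamma_{eg}=0.76\,\Gamma_e$.

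| Circuit | $\omega_{ge}/2\pi$ | $\omega_{ef}/2\pi$ | $1/\Gamma_g$ | $1/\Gamma_e$ | $1/\Gamma_f$ |
|---|---|---|---|---|---|
| A | 2.420 | 0.135 | 8764 | 20.12 | 59.40 |
| B | 2.904 | 0.162 | 7303 | 16.77 | 49.50 |

Unless stated otherwise, we keep three levels per fluxonium, so that
$$\hat\varphi=\varphi_{ef}|e\rangle\langle f|+\varphi_{ge}|e\rangle\langle g|+\text{h.c.}$$
The matrix elements follow from the dielectric decay rate $(16E_C/Q)|n_{ij}|^2(1+n_{\rm th})$ and the identity $|n_{ij}|=\omega_{ij}\varphi_{ij}/8E_C$. With $Q=10^5$ and a temperature of 20 mK [1], the tabulated rates give $\varphi_{ef}\approx5.7$ and $r\equiv\varphi_{ge}/\varphi_{ef}\approx0.16$.

The noise model of Ref. [1] also contains second-order flux dephasing, which is even. For a noise amplitude of $10^{-6}\Phi_0$, its rate is
$$\Gamma_\phi\approx(2\pi\times10^{-6})^2\,\frac{2E_L^2\varphi_{ef}^2}{\omega_{ef}}\approx2.1\ {\rm s}^{-1}$$
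for A, and 1.2 times larger for B.

### B. Error bound for even gates

All of our controls are modulations of the inverse inductance matrix,
$$H_c(t)=\tfrac12\sum_{ij}\lambda_{ij}(t)\,\hat\varphi_i\hat\varphi_j. \tag{1}$$
They could be supplied by SQUID sections in the superinductors and by tunable mutual inductances. The fluxonium amplitudes needed below are a few percent of $E_L$.

Equation (1) commutes with the total parity, and every relaxation event flips it. After one jump, at any time during a gate, the state is therefore orthogonal to the computational subspace.

Let $\Pi$ project onto that subspace, and let $|\psi_{\rm id}\rangle$ be the ideal output for the input $|\psi\rangle$. We define the unheralded error of a gate of duration $T$ as
$$\varepsilon=\max_\psi{\rm Tr}\big[(\Pi-|\psi_{\rm id}\rangle\langle\psi_{\rm id}|)\,\rho(T)\big]. \tag{2}$$
Dividing by ${\rm Tr}\,\Pi\rho(T)$ gives the renormalized error considered in Ref. [1]. This changes our numbers by less than 0.4%.

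Let $\delta^2$ be the value of $\varepsilon$ without dissipation. Let $\gamma_+$ and $\gamma_-$ be the largest total jump rates in the even and odd sectors. In Appendix A, we prove that any parity-conserving gate satisfies
$$\varepsilon\le\Big(\delta+\frac{\gamma_+T}{4}\Big)^2+\frac{\gamma_+\gamma_-T^2}{2}+T\sum_i\Gamma_{\phi}^{i}. \tag{3}$$
The proof holds for any number of levels and uses no rotating-wave approximation.

### C. Single-qubit gates

Modulating $\lambda_{11}$ at $\omega_{gf}$ drives the g-f transition directly. Keeping $|e\rangle$ as the only intermediate state gives $\langle g|\hat\varphi^2|f\rangle\approx\varphi_{ge}\varphi_{ef}\approx5$. An amplitude near $2\pi\times4$ MHz then produces a Rabi frequency just above 10 MHz.

The drive is even, so it leaves the computational subspace of the three-level model exactly invariant. The transfer probability is continuous in the pulse length and passes through $1/2$ near a quarter of the Rabi period. At that length, the pulse is exactly a $\pi/2$ rotation up to Z rotations, with counter-rotating terms included.

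Two such pulses and Z rotations generate every single-qubit gate [17], and a Z rotation is a delay shorter than 0.4 ns. Any gate therefore fits in $T=50$ ns with $\delta=0$. For circuit A, $\gamma_+=\Gamma_f$ and $\gamma_-=\Gamma_e$, so Eq. (3) gives
$$\varepsilon_{\rm 1q}\le1.2\times10^{-6}. \tag{4}$$
This worst-case bound is 40 times below the average error of the 50 ns Raman gate in Ref. [1]. The average erasure probability is unchanged, $\Gamma_fT/2\approx4\times10^{-4}$.

## III. Converting decay to erasure via a latched flag

### A. Limits of existing checks

We call a decay to $|e\rangle$ *missed* if the qubit returns to the computational subspace without leaving a record. Let $\bar q$ be the missed fraction, averaged over the time of the decay. We evaluate $\bar q$ to first order in the decay rates.

An ideal instantaneous check repeated with period $\tau$ leaves the qubit in $|e\rangle$ for a mean time $\tau/2$. Hence
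$$\bar q=\Gamma_e\tau/2. \tag{5}$$

Coupling an ancilla continuously does not remove the growth with $\tau$. Consider arbitrary unitary control of the qubit and an ancilla, with the ancilla measured once per period. Suppose that the control preserves the *armed space*, in which the qubit is in a computational state and the ancilla is in its initial state. If the orthogonal complement has dimension $d$, then (Appendix B)
$$\bar q\ge\Gamma_e\tau/2d. \tag{6}$$
For two qutrits, as in Ref. [10], $d=7$.

A continuous dispersive probe is limited by its photon number. Assume perfect matching, a shift $\chi=\chi_e-\chi_f$, and a coherent drive that puts at most $\bar n$ photons in the resonator for the computational states. Any detector with efficiency $\eta$ and false-alarm probability $p$ then has (Appendix B)
$$\bar q\ge\frac{\Gamma_e(1-p)^2}{2|\chi|\sqrt{\eta\bar n}}. \tag{7}$$
The operating point of Ref. [7] has $\chi/2\pi=1.86$ MHz and $\bar n=0.22$. There, the effective latency $\bar q/\Gamma_e$ is at least 91 ns even for $\eta=1$ and $p=0$.

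### B. The latch

We couple the data qubit D to a flag fluxonium F, and couple F to a resonator with annihilation operator $\hat a$ and decay rate $\kappa$. Both couplings have the form of Eq. (1) and vanish when they are not driven. We modulate the first at $\omega_{ef}^D+\omega_{ge}^F$ and the second at $\omega_{ef}^F+\omega_r$. With equal effective couplings $G$, the rotating-wave Hamiltonian is
$$H_L=G\big(|f\rangle\langle e|_D\,|e\rangle\langle g|_F+|f\rangle\langle e|_F\,\hat a^\dagger+\text{h.c.}\big). \tag{8}$$

The flag is armed in $|g\rangle$. For every computational state $|\psi\rangle$ and every photon number $n$, we have $H_L|\psi,g,n\rangle=0$. In this model, the latch therefore has no backaction on the encoded state.

A decay of the data qubit starts the sequence
$$|e,g,0\rangle\ \overset{G}{\longleftrightarrow}\ |f,e,0\rangle\ \overset{G}{\longleftrightarrow}\ |f,f,1\rangle\ \overset{\kappa}{\longrightarrow}\ |f,f,0\rangle. \tag{9}$$
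At its end, the data qubit is back in $|f\rangle$ and the flag is raised. The emitted photon makes the process irreversible, which is how the latch escapes Eq. (6). The photon does not need to be detected. The record is also protected by parity, because the raised flag needs two jumps to return to the armed space.

Once per period $\tau$, we turn off the tones for a time $t_m$ and read the flag. If it is not in $|g\rangle$, we report an erasure and rearm it. The data qubit is decoupled during this readout, so there is no condition on the dispersive shifts.

### C. Fraction of missed decays

Let $t_1$, $t_2$ and $t_3$ be the mean times spent in the first three states of Eq. (9), in the absence of further fluxonium jumps. In Appendix C, we find
$$t_1=t_2=\frac1\kappa+\frac{\kappa}{4G^2},\qquad t_3=\frac1\kappa. \tag{10}$$
The first two are smallest at $\kappa=2G$, where $t_1=t_2=1/G$.

Only two processes destroy the record: a jump of D out of the first state, and the decay of F to $|g\rangle$ from the second. While the tones are on, the missed fraction is thus
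$$q=\Gamma_e^Dt_1+\Gamma_{eg}^Ft_2=\frac{\Gamma_e^D+\Gamma_{eg}^F}{G}. \tag{11}$$
Including the readout intervals gives our main result,
$$\bar q\le q\Big(1+\frac{t_m+t_1}{\tau}\Big)+\frac{\Gamma_e^D\,t_m^2}{2\tau}. \tag{12}$$
This holds to first order in the decay rates, up to terms exponentially small in $G(\tau-t_m)$. Unlike Eqs. (5) and (6), the bound decreases as the period grows.

We take D to be circuit A and F to be circuit B, with $G/2\pi=10$ MHz and $\kappa=2G$. The first tone then has amplitude $2G/\varphi_{ef}\varphi_{ge}\approx2\pi\times3.9$ MHz, and $q=1.5\times10^{-3}$. As a nonperturbative check, Appendix C shows that with the tones on, a decay raises the flag with probability above 99.76% to all orders in the rates.

**Table II.** Missed fraction $\bar q$ for circuit A, to first order in the decay rates.

| $\tau$ (µs) | $t_m$ (µs) | Ideal periodic check, Eq. (5) | Any coherent two-qutrit scheme, Eq. (6) | Latch, Eq. (12) |
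|---|---|---|---|---|
| 1 | 0.2 | 2.5% | ≥ 0.35% | ≤ 0.29% |
| 2 | 0.4 | 5.0% | ≥ 0.71% | ≤ 0.39% |
| 4 | 0.4 | 9.9% | ≥ 1.4% | ≤ 0.27% |

For $\bar q\approx0.3\%$, the lifetime of $|f\rangle$ against unheralded decay through $|e\rangle$ is $1/\Gamma_f\bar q\approx20$ ms. An ideal check every 0.4 µs, the check duration used for the estimates of Ref. [1], gives 6 ms.

The effective latency of the latch is about 60 ns, which is also below the limit found above for the probe of Ref. [7]. Equation (7) does not exclude a similar speed for a well-matched resonator that tolerates a much larger $\bar n$.

### D. Corrections to the model

The following are lowest-order perturbative estimates rather than bounds.

**Off-resonant driving.** The first tone couples $|f,g,0\rangle$ to $|e,e,0\rangle$ at a detuning of $2\omega_{ef}^D$. This shifts the qubit frequency by $G^2/2\omega_{ef}^D=2\pi\times0.37$ MHz, which is a known Z rotation. The tones should be ramped slowly compared with $1/2\omega_{ef}^D=0.6$ ns.

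Four processes raise the flag without a prior decay of the data qubit:

- The two tones together emit photons at the rate $\kappa(G/2\omega_{ef}^D)^4\approx240\ {\rm s}^{-1}$.
- The virtual $|e,e\rangle$ population decays at about $150\ {\rm s}^{-1}$.
- The second tone drives the g-e transition of the flag at about $40\ {\rm s}^{-1}$.
- Thermal excitation of the flag contributes at most $140\ {\rm s}^{-1}$.

These events are heralded, and their total rate is below 4% of $\Gamma_f$.

**Lifetime of the record.** A raised flag falls to $|e\rangle$ at the rate $\Gamma_f^F+\kappa(G/2\omega_{ef}^F)^2\approx0.14\ \mu{\rm s}^{-1}$. The latch raises it again except with probability $1.9\times10^{-3}$ (Appendix C). Its virtual $|e\rangle$ population also decays at the rate $\Gamma_{eg}^F(G/2\omega_{ef}^F)^2$.

The record therefore lives for about 3 ms, compared with 20 µs for $|e\rangle$. This adds about 0.015% to $\bar q$ at $\tau=1$ µs and 0.06% at $\tau=4$ µs.

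**Thermal excitation to $|h\rangle$.** Ref. [1] gives a branching ratio of 0.99 for $|f\rangle\to|e\rangle$. The remainder is thermal excitation, mainly to $|h\rangle$, and any check for $|e\rangle$ alone misses it.

Since $|h\rangle$ is odd, it can be latched as well. Two more tones and a second lossy mode $b$ give an independent chain,
$$|h,g,0_b\rangle\leftrightarrow|f,h,0_b\rangle\leftrightarrow|f,f,1_b\rangle\to|f,f,0_b\rangle.$$
Equations (10)–(12) apply with $e$ replaced by $h$. With $1/\Gamma_h=2.15$ µs [1] and $G/2\pi=5$ MHz, about 95% of these events are caught.

**No-jump evolution.** The absence of a flag slowly reweights $|g\rangle$ against $|f\rangle$, as in any g-f erasure qubit. An X gate at the middle of the period echoes this away [7].

## IV. g-f qubit CZ gate via inductive coupling

We couple circuits A and B by a square pulse $\lambda\hat\varphi_A\hat\varphi_B$, with the latch tones off. The even sector consists of the four computational states and $|ee\rangle$. The coupling connects each computational state only to $|ee\rangle$, so all coherent leakage is detectable.

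The dominant process is $|ff\rangle\leftrightarrow|ee\rangle$. It has the large matrix element $J=\lambda\varphi_{ef}^2$ and the small detuning $\Sigma=\omega_{ef}^A+\omega_{ef}^B$. These two levels oscillate at $\Omega=\sqrt{\Sigma^2+4J^2}$. After $k$ full oscillations, $|ff\rangle$ returns with an extra phase factor $e^{-i\vartheta}$, where
$$T=\frac{2\pi k}{\Omega},\qquad \vartheta=\pi k\Big(1-\frac{\Sigma}{\Omega}\Big). \tag{13}$$
For $k=10$ and $\vartheta=\pi$, we obtain $T=30.3$ ns and $J/2\pi=72$ MHz, or $\lambda/2\pi=2.2$ MHz. Tunable inductive couplings of this strength have been realized between low-frequency fluxoniums [15].

The other three computational states couple to $|ee\rangle$ more weakly and at detunings above 2 GHz. In Appendix D, we treat all five levels without further approximation. We prove that some $\vartheta$ within 0.1 of $\pi$ gives a conditional phase of exactly $\pi$. At that setting, $\delta\le9\times10^{-4}$ up to single-qubit Z rotations, and the leakage to $|ee\rangle$ is at most $3.2\times10^{-4}$.

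We now apply Eq. (3) with $T\le30.5$ ns and
$$\gamma_+=\Gamma_e^A+\Gamma_e^B\le0.1094\ \mu{\rm s}^{-1},\qquad \gamma_-=\Gamma_f^A+\Gamma_e^B\le0.0765\ \mu{\rm s}^{-1}.$$
The result is
$$\varepsilon_{\rm CZ}\le7.1\times10^{-6}. \tag{14}$$

The erasure probability, averaged over inputs, is about $7\times10^{-4}$. The coupling can move an odd excitation between the qubits, so a flag on either one marks both as erased. If the tones resume right after the gate, the latch misses a fraction of order $q$ of these erasures, which adds about $10^{-6}$.

## V. Summary

We have shown that modulated inductances provide erasure conversion, reset and a universal gate set for the g-f integer fluxonium. In our model, no single relaxation event during any of these operations goes unheralded. The latch also removes the leading-order growth of the missed fraction with the readout period, which no coherent finite ancilla can do. Table III compares the results with Ref. [1].

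**Table III.** Comparison with the scheme of Ref. [1].

| Quantity | Ref. [1] | This work |
|---|---|---|
| Unheralded error of a 50 ns single-qubit gate | $5\times10^{-5}$ | $\le1.2\times10^{-6}$ |
| CZ duration | 180 ns | 30 ns |
| Coherent CZ infidelity, including leakage | $2.4\times10^{-4}$ | $<10^{-4}$ |
| Unheralded CZ error with relaxation | first order, not computed | $\le7.1\times10^{-6}$ |
| Missed decays to $\vert e\rangle$ | 1% (our Eq. (5), $\tau=0.4$ µs) | about 0.3% |
| Matching of dispersive shifts | about 1 kHz in the example | not needed |

This comparison has limits. The gate errors of Ref. [1] come from multilevel simulations, while our numerical bounds assume three levels and ideal pulses. Higher levels preserve the form of Eq. (3), but they change $\delta$ and $\gamma_\pm$, and we have not bounded those changes. Equation (12) assumes the rotating-wave model and an ideal flag measurement.

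The scheme also costs a flag fluxonium, a lossy resonator and tunable inductors. Noise in those inductors is even and would not be heralded. Nor does the scheme remove the excess dephasing and direct $|f\rangle\to|g\rangle$ decay seen in present devices [6,7]. A circuit-level design of the tunable inductors, tested in a multilevel simulation, is the natural next step.

## Appendix A: Error bound for even gates

We expand the Lindblad evolution in the number of jumps. Histories containing a dephasing jump have total probability at most $T\sum_i\Gamma_\phi^i$. Among the remaining histories, those with exactly one jump end in the odd sector and do not contribute to Eq. (2).

The first relaxation jump occurs at a rate of at most $\gamma_+$, and the second at a rate of at most $\gamma_-$. Two or more jumps therefore have probability at most
$$\int_0^T\gamma_+\gamma_-(T-t)\,dt=\tfrac12\gamma_+\gamma_-T^2.$$

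The no-jump state $|\psi_{\rm nj}\rangle$ evolves under $H-iK/2$, where $K=\sum_kL_k^\dagger L_k$ is summed over all jump operators. In the even sector, $0\le K\le\gamma_+$, so $K=\gamma_+/2+K'$ with $\|K'\|\le\gamma_+/2$. Let $U$ be the propagator without dissipation. The Dyson series in $K'$ gives
$$\big\|\,|\psi_{\rm nj}\rangle-e^{-\gamma_+T/4}U|\psi\rangle\big\|\le e^{-\gamma_+T/4}\big(e^{\gamma_+T/4}-1\big)\le\frac{\gamma_+T}{4}.$$
The component of $|\psi_{\rm nj}\rangle$ selected by Eq. (2) thus has norm at most $\delta+\gamma_+T/4$. Adding the three contributions proves Eq. (3). The contribution of $\Gamma_\phi$ to $\gamma_\pm$ is below the precision quoted in the text.

## Appendix B: Limits on erasure checks

### 1. Coherent ancilla

Let $|1\rangle$ be the state with the qubit in $|e\rangle$ and the ancilla in its initial state. A decay at time $t$ prepares $|1\rangle$. A second jump of the qubit out of $|1\rangle$ returns the system to the armed space, and the decay is missed.

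Let $U(t)$ be the control propagator within one period, and define $|u_t\rangle=U^\dagger(t)|1\rangle$. Counting only second jumps that precede the next measurement,
$$\bar q\ge\frac{\Gamma_e}{\tau}\int_0^\tau\!dt\int_t^\tau\!dt'\,|\langle u_{t'}|u_t\rangle|^2=\frac{\Gamma_e\tau}{2}\,{\rm Tr}\,\sigma^2,\qquad \sigma=\frac1\tau\int_0^\tau|u_t\rangle\langle u_t|\,dt.$$
The density matrix $\sigma$ is supported on the $d$-dimensional complement of the armed space. Hence ${\rm Tr}\,\sigma^2\ge1/d$, which is the Welch bound [18]. This proves Eq. (6).

### 2. Continuous dispersive probe

Let $\alpha$ be the resonator amplitude for a computational state, with $|\alpha|^2\le\bar n$. Suppose that the qubit visits $|e\rangle$ for a time $t$, and let $s$ be the resulting change in the amplitude. Let $\kappa_p$ be the linewidth of the probed resonator and $\Delta_e$ its detuning from the drive for state $|e\rangle$. During the visit,
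$$\dot s=-(i\Delta_e+\kappa_p/2)s-i\chi\alpha.$$
Thus $|s(t')|\le|\chi|\sqrt{\bar n}\,t'$. After the visit, $s$ decays freely. Integrating $d|s|^2/dt'$ gives the squared distance between the two output fields,
$$N=\kappa_p\int_0^\infty|s|^2dt'\le\int_0^t2|\chi|\sqrt{\bar n}\,|s|\,dt'\le\chi^2\bar n\,t^2.$$

The detected fields are coherent states with trace distance $\sqrt{1-e^{-\eta N}}\le|\chi|\sqrt{\eta\bar n}\,t$. The visit is therefore missed with probability at least $1-p-|\chi|\sqrt{\eta\bar n}\,t$. To first order, visit durations have probability density $\Gamma_e$. Integrating over the range where the bound is positive gives Eq. (7).

## Appendix C: Dynamics of the latch

### 1. Dwell times

We write the amplitudes of the first three states of Eq. (9) as $(x,-iy,-z)$. They obey the real equations
$$\dot x=-Gy,\qquad \dot y=G(x-z),\qquad \dot z=Gy-\kappa z/2.$$
The characteristic polynomial is $\mu^3+\kappa\mu^2/2+2G^2\mu+\kappa G^2/2$. By the Routh–Hurwitz criterion, all solutions decay. For $\kappa=2G$, the slowest populations decay as $e^{-0.43Gt}$.

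Let $\langle\cdot\rangle$ denote $\int_0^\infty dt$, and start from $(x,y,z)=(1,0,0)$. We integrate the derivatives of $x^2$, $y^2$, $z^2$, $xz$, $yz$ and $xy$, in that order:
$$\langle xy\rangle=\frac1{2G},\qquad \langle yz\rangle=\frac1{2G},\qquad \langle z^2\rangle=\frac1\kappa,\qquad \langle xz\rangle=\frac{2G}{\kappa}\big(\langle xy\rangle-\langle yz\rangle\big)=0,$$
$$\langle y^2\rangle=\langle z^2\rangle-\langle xz\rangle+\frac{\kappa}{2G}\langle yz\rangle,\qquad \langle x^2\rangle=\langle y^2\rangle+\langle xz\rangle.$$
These relations give Eq. (10).

A raised flag that falls to $|e\rangle$ starts from $(0,1,0)$. In that case $\langle xy\rangle=0$, $\langle yz\rangle=1/2G$ and $\langle xz\rangle=-1/\kappa$. For $\kappa=2G$, we obtain $\langle x^2\rangle=1/G$ and $\langle y^2\rangle=3/2G$. The record is then lost with probability $(\Gamma_e^D+\tfrac32\Gamma_{eg}^F)/G=1.9\times10^{-3}$.

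### 2. Periodic readout

We place the ideal measurement at the end of each readout interval. Without further fluxonium jumps, a state outside the armed space stays outside it. The only such states with the flag in $|g\rangle$ are $|e,g,n\rangle$, and the tones empty them. To first order, only the two processes in Eq. (11) can therefore cause a miss.

Consider a decay that occurs a time $u$ before the tones are turned off. Its miss probability is at most
$$q+x(u)^2\,(\Gamma_e^Dt_m+q_*)+y(u)^2\,\Gamma_{eg}^Ft_m.$$
The first term covers the time before the tones stop. The second covers a data qubit left in $|e\rangle$, which waits through the readout and then restarts the sequence with miss probability $q_*$. The third covers a flag left in $|e\rangle$.

Setting $u=\tau-t_m$ shows that $q_*\le q$, up to exponentially small terms. Integrating over $0\le u\le\tau-t_m$ and using Eq. (11) gives at most
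$$q(\tau-t_m)+qt_m+qt_1.$$
Decays during the readout interval contribute a further $\Gamma_e^Dt_m^2/2+qt_m$. Dividing the sum by $\tau$ gives Eq. (12).

### 3. A bound to all orders

Let $K$ be the total fluxonium jump-rate operator on the three-state chain. Let $\psi$ and $\psi_0$ be the no-jump states with and without the damping $K/2$. The remaining generator does not increase the norm, so
$$\frac{d}{dt}\|\psi-\psi_0\|^2\le-\langle\psi|K|\psi\rangle+{\rm Re}\,\langle\psi_0|K|\psi\rangle.$$

Define $P=\int\langle\psi|K|\psi\rangle dt$ and $P_0=\int\langle\psi_0|K|\psi_0\rangle dt$. Here $P$ is the exact probability that a fluxonium jump precedes the loss of the photon. Integration and the Cauchy–Schwarz inequality give $P\le\sqrt{PP_0}$. Therefore
$$P\le P_0=(\Gamma_e^D+\Gamma_g^F)t_1+(\Gamma_f^D+\Gamma_e^F)t_2+(\Gamma_f^D+\Gamma_f^F)t_3<2.4\times10^{-3}.$$

## Appendix D: Coherent error of the CZ gate

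We take $k=10$ and $|\vartheta-\pi|\le0.1$ in Eq. (13). Energies are quoted in units of $2\pi\times1$ MHz, and times in the inverse of this unit. Throughout this range,
$$J\le73.3,\qquad 2J/\Omega\le0.443,\qquad T\le0.192.$$
Each computational state $x$ has an energy $d_x$ relative to $|ee\rangle$ and a coupling $v_x$ to it:

| $x$ | $ff$ | $gf$ | $fg$ | $gg$ |
|---|---|---|---|---|
| $d_x$ | 297 | −2258 | −2769 | −5324 |
| $v_x$ | $J$ | $rJ\le12$ | $rJ\le12$ | $r^2J\le2$ |

We call $gf$, $fg$ and $gg$ the spectators. The Hamiltonian is real and symmetric, so $U=e^{-iHt}$ is symmetric. Define the leakage amplitudes $\ell_x=U_{ee,x}$. The matrix elements of $[H,U]=0$ give two exact identities,
$$(d_y-d_x)U_{yx}=v_x\ell_y-v_y\ell_x, \tag{D1}$$
$$d_x\ell_x=\sum_yv_yU_{yx}-v_xU_{ee,ee}. \tag{D2}$$

**Spectator leakage.** The vector of couplings has norm at most 75.3. By the Cauchy–Schwarz inequality, Eq. (D2) gives $|\ell_x|\le87.3/2258<0.04$ for each spectator. With $|\ell_{ff}|\le1$, Eq. (D1) then gives $|U_{yx}|<0.006$ for all distinct computational states.

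Substituting back into Eq. (D2) yields $|d_x\ell_x|\le2v_x+0.6$. At all times during the pulse,
$$|\ell_{gf}|\le0.0109,\qquad|\ell_{fg}|\le0.0089,\qquad|\ell_{gg}|\le0.0009. \tag{D3}$$

**The ff-ee oscillation.** The pair $(U_{ff,ff},\ell_{ff})$ obeys the two-level equation behind Eq. (13), with an additional source term $S=\sum_xv_xU_{x,ff}$ summed over the spectators. Equations (D1) and (D3) give
$$|S|\le0.105\,|\ell_{ff}|+0.007.$$
By Duhamel's formula, the pair differs in norm from the two-level solution by at most $T\max|S|$.

Using $|\ell_{ff}|\le1$, this difference is below 0.022. Hence $|\ell_{ff}|\le2J/\Omega+0.022\le0.465$ at all times. Repeating the estimate with this value reduces the difference to less than 0.011. At the end of the pulse,
$$|\ell_{ff}|\le0.011,\qquad\big|U_{ff,ff}\,e^{id_{ff}T}-e^{-i\vartheta}\big|\le0.011. \tag{D4}$$

**Conditional phase.** Each spectator obeys $i\dot U_{xx}=d_xU_{xx}+v_x\ell_x$. Thus $|U_{xx}e^{id_xT}-1|\le Tv_x\max|\ell_x|$, which is at most 0.0252, 0.0206 and 0.0004 for $gf$, $fg$ and $gg$.

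The bare energies satisfy $d_{ff}+d_{gg}=d_{gf}+d_{fg}$ and produce no conditional phase. The true conditional phase is therefore within 0.06 of $-\vartheta$, and it is continuous in $\vartheta$. By the intermediate value theorem, it equals $-\pi$ for some $\vartheta$ with $|\vartheta-\pi|\le0.1$. We choose that setting.

**Residual error.** Equations (D1), (D3) and (D4) give
$$|U_{gf,fg}|\le4.7\times10^{-4},\qquad|U_{ff,gf}|\le3.7\times10^{-4},\qquad|U_{ff,fg}|\le2.6\times10^{-4}.$$
The off-diagonal computational elements involving $gg$ are below $2\times10^{-5}$. The norm of the off-diagonal part of $\Pi U\Pi$ is at most its largest absolute row sum, $8.6\times10^{-4}$.

By unitarity, the moduli of the diagonal elements lie in $[1-6.1\times10^{-5},\,1]$. Let $c$ be the midpoint of this interval. Up to single-qubit Z rotations and a global phase,
$$\Pi U\Pi={\rm CZ}\,(c+E),\qquad\|E\|<9\times10^{-4}.$$
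The term proportional to $c$ gives the ideal state, so $\delta\le\|E\|$.

The leakage of any input is at most $L=\sum_x|\ell_x|^2\le3.2\times10^{-4}$. For $M=\Pi U\Pi$, the coherent fidelity used in Ref. [1] is $\mathcal F=({\rm Tr}\,M^\dagger M+|{\rm Tr}\,{\rm CZ}^\dagger M|^2)/20$. The bounds above give ${\rm Tr}\,M^\dagger M=4-L$ and $|{\rm Tr}\,{\rm CZ}^\dagger M|\ge4-L/2-10^{-6}$. Hence $1-\mathcal F<10^{-4}$.
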